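\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ta}{\widehat{H}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Inv}{\mathbf{Inv}}
\newcommand{\FRep}{\mathbf{FundRep}}
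\newcommand{\Cups}{\mathrm{Cup}}
\newcommand{\Caps}{\mathrm{Cap}}
\newcommand{\Lot}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Folding is Tate Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the categorified representation theory of a non-simply laced Lie
algebra is the Tate cohomology of that of its simply laced unfolding. More
precisely, for an admissible diagram automorphism $\tau$ of prime order $p$, Tate
cohomology carries Khovanov--Lauda--Rouquier algebras, their cyclotomic
quotients, and Webster's tensor product algebras and link complexes to their
folded counterparts over $\F_p$. We deduce that $\tau$ acts on the homology of
every link with $\tau$-fixed colors, and that its Lefschetz number is the quantum
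invariant of the folded Lie algebra. This establishes the folding principle of
Bodish--Elias--Rose for links and spiders in types $B$, $C$, $F_4$ and $G_2$. We
also show that the foam bicategories in their conjecture, if taken to be
additive, cannot exist in types $D$ and $E$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a simply laced simple Lie algebra, and let $\tau\neq1$ be an
automorphism of its Dynkin diagram that is \emph{admissible}: no edge joins two
vertices of one orbit. The sums of the simple roots over the orbits are the
simple roots of a second Lie algebra $\g_\tau$. The possibilities are
\begin{equation}\label{eq:table}
(\g,\g_\tau)=(\mathfrak{sl}_{2n},\mathfrak{so}_{2n+1}),\quad
(\mathfrak{so}_{2n+2},\mathfrak{sp}_{2n}),\quad
(\mathfrak{e}_6,\mathfrak{f}_4),\quad(\mathfrak{so}_8,\mathfrak{g}_2),
\end{equation}
where $\tau$ has order $p=2,2,2,3$ respectively.

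There are two ways to categorify the representation theory of $U_q(\g_\tau)$.
Following Lusztig \cite{Lus}, one can take traces of $\tau$ on a categorification
for $\g$. Following Khovanov--Lauda and Rouquier \cite{KL,Rou}, one can write
down algebras directly from the Cartan datum of $\g_\tau$. As far as we know, the
two have only been compared through their Grothendieck groups.

In \cite[Conjecture 1.8]{BER2}, Bodish--Elias--Rose propose that the first
approach extends to quantum topology, so that Kuperberg's spider \cite{Kup} for
$\g_\tau$ is a twisted Grothendieck group of a categorified spider for $\g$. In
\cite{BER1} they obtain the spin-colored $\mathfrak{so}_{2n+1}$ link polynomial
in this way for $n\le3$. In this paper we show that the second categorification
is obtained from the first by applying a functor. We then deduce that link
homology and spiders fold, for all pairs \eqref{eq:table} and all colors.

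The main result holds for Kac--Moody algebras, and we state it in that
generality. We use the following notation.
\begin{itemize}
\item $\Gamma$ is a finite quiver without loops, with vertex set $I$ and $m_{ij}$
arrows from $i$ to $j$. Its Cartan datum is $i\cdot i=2$ and
$i\cdot j=-m_{ij}-m_{ji}$.
\item $\tau$ is an admissible automorphism of $\Gamma$ of prime order $p$.
\item $\un I$ is the set of orbits, with Cartan datum
$\bi\cdot\bj=\sum_{i\in\bi,\,j\in\bj}i\cdot j$. A $\tau$-fixed weight $\lambda$
is also a weight for $\un I$, with
$\langle\alpha_\bi^\vee,\lambda\rangle=\langle\alpha_i^\vee,\lambda\rangle$ for
$i\in\bi$.
\item $\Ta^0(M):=M^\tau/(1+\tau+\dots+\tau^{p-1})M$ is the zeroth \emph{Tate
cohomology} of a $\Z_p[\tau]$-module $M$.
\end{itemize}

\begin{defn}\label{def:alg}
Fix a Cartan datum $(I,\cdot)$, a domain $\Bbbk$, and dominant weights
$\bl=(\lambda_1,\dots,\lambda_\ell)$. Fix also homogeneous polynomials
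$P_{ij}\in\Bbbk[u,v]$ for $i\ne j$, where $\deg u=i\cdot i$ and
$\deg v=j\cdot j$. We assume that $Q_{ij}(u,v):=P_{ij}(u,v)P_{ji}(v,u)$ has
degree $-2\,i\cdot j$, that $Q_{ij}(u,0)$ is a power of $u$ up to sign, and that
$P_{ij}=1$ if $i\cdot j=0$.

A \emph{word} is a sequence consisting of \emph{black} letters from $I$ and of
$\ell$ \emph{red} letters colored $\lambda_1,\dots,\lambda_\ell$. We identify
words that differ by interchanging adjacent black letters with $i\cdot j=0$. The
\emph{content} of a word is $\beta=\sum\beta_i\alpha_i$, where $\beta_i$ counts
the letters $i$, and the $k$-th letter $i$ from the left is named $(i,k)$. A
\emph{diagram} is a composite of the following operators on
$\Pol_\beta:=\Bbbk[x_{i,k}: k\le\beta_i]$, each of which has a source word and a
target word.
\begin{enumerate}
\item A \emph{dot} on $(i,k)$ multiplies by $x_{i,k}$. Its degree is $i\cdot i$.
\item The \emph{crossing} of adjacent letters $(i,k)$ and $(i,k+1)$ is the
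divided difference $f\mapsto(f-sf)/(x_{i,k}-x_{i,k+1})$, where $s$ exchanges
these two variables. Its degree is $-i\cdot i$.
\item The crossing that moves $(i,k)$ to the right past $(j,l)$, for $j\ne i$,
multiplies by $P_{ij}(x_{i,k},x_{j,l})$. Its degree is $-i\cdot j$.
\item The crossing that moves $(i,k)$ past a red letter $\lambda$ multiplies by
$x_{i,k}^{\langle\alpha_i^\vee,\lambda\rangle}$ if $(i,k)$ moves right, and by
$1$ if it moves left. Its degree is $(\alpha_i,\lambda)$.
\item The crossing of two red letters $\lambda,\lambda'$ is the identity. Its
degree is $-(\lambda,\lambda')$.
\end{enumerate}
Let $\wt T(\bs,\bt)$ be the span of the diagrams from $\bs$ to $\bt$ with no
red--red crossing. Let $\wt B(\bs,\bt)$ be the span of those with exactly one,
between a chosen pair of consecutive red strands. Let $T(\bs,\bt)$ and
$B(\bs,\bt)$ be the quotients by the diagrams that pass through a word beginning
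with a black letter. Summing over words gives algebras $\wt T=\wt T^\bl$ and
$T=T^\bl$, and bimodules $\wt B$ and $B$. When $\ell=0$ we write $R$ for $\wt T$.
\end{defn}

Up to Morita equivalence, $R$ is the Khovanov--Lauda--Rouquier (KLR) algebra and
$T^{(\lambda)}$ is its cyclotomic quotient, while $T^\bl$ and $B$ are Webster's
tensor product algebra and braiding bimodule \cite{Web}.

\begin{conv}\label{conv}
For $\Gamma$ we take $\Bbbk=\Z_p$ and $P_{ij}=(u-v)^{m_{ij}}$, and we take the
weights $\lambda_k$ to be $\tau$-fixed. Then $\tau$ acts on all of the spaces
above through $x_{i,k}\mapsto x_{\tau i,k}$.

Underlined symbols refer to $\un I$, with $\Bbbk=\F_p$. Here $\un P_{\bi\bj}$ is a
product over the $\tau$-orbits of pairs $(i,j)\in\bi\times\bj$. The factor is
\begin{equation}\label{eq:P}
(u-v)^{m_{ij}},\qquad (u-v^p)^{m_{ij}},\qquad\text{or}\qquad (u^p-v)^{m_{ij}},
\end{equation}
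according to whether $|\bi|=|\bj|$, $|\bi|>|\bj|$ or $|\bi|<|\bj|$. For the pairs
\eqref{eq:table} this gives the usual algebras of types $B$, $C$, $F_4$, $G_2$.

The \emph{cable} of a word or diagram for $\un I$ is obtained by replacing each
strand $\bi$ by parallel strands labeled by the elements of $\bi$, and each dot
by one dot on each of these strands.
\end{conv}

A \emph{permutation lattice} is a free $\Z_p$-module of finite rank with a basis
permuted by $\tau$.

\begin{thm}\label{thm:main}
Let $M$ be any of $R$, $\wt T$, $T$, $\wt B$, $B$. Then $M$ is a direct sum of
homogeneous permutation lattices, and cabling induces a graded isomorphism
\[
\un M\xrightarrow{\ \cong\ }\Ta^0(M).
\]
These isomorphisms respect composition and juxtaposition of diagrams.
\end{thm}

\begin{example}
For $\mathfrak{sl}_4$, a strand $2$ that crosses the cable $\{1,3\}$ twice gives
$(x_1-x_2)(x_3-x_2)$. Now $(x_1+x_3)x_2$ lies in the image of $1+\tau$, so in
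$\Ta^0$ this is $X+x_2^2$ with $X=x_1x_3$. This is the quadratic KLR relation in
type $B_2$.
\end{example}

\subsection{Link homology}

Webster \cite{Web} assigns a bigraded homology $\mathcal H_\g(\mathcal L)$ to each
framed oriented link $\mathcal L$ colored by dominant weights. Its Euler
characteristic is the Reshetikhin--Turaev invariant $J_\g(\mathcal L)$. If $D$
presents $\mathcal L$ as the plat closure of a positive braid, then this homology
is a derived tensor product, computed by a bar complex $C(D)$; see
\S\ref{ss:webster}. We normalize $U_q(\g_\tau)$ so that short roots have squared
length $2$.

\begin{thm}\label{thm:links}
Let $(\g,\g_\tau)$ be as in \eqref{eq:table}, and let the colors of $\mathcal L$
be $\tau$-fixed.
\begin{enumerate}[label=(\alph*)]
\item The complex $C(D)$ consists of permutation lattices. Applying $\Ta^0$ to
each term gives the bar complex $\un C(D)$ that computes
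$\mathcal H_{\g_\tau}(\mathcal L;\F_p)$.
\item There is an action of $\tau$ on $\mathcal H_\g(\mathcal L;\C)$ whose
bigraded eigenspaces are invariants of $\mathcal L$, and
\[
\sum_{a,b}(-1)^aq^b\tr\big(\tau\mid\mathcal H^{a,b}_\g(\mathcal L;\C)\big)
=\pm J_{\g_\tau}(\mathcal L).
\]
\end{enumerate}
\end{thm}

Every dominant weight of $\g_\tau$ is a $\tau$-fixed weight of $\g$. Hence, up to
sign, every quantum link invariant of a non-simply laced simple Lie algebra is a
Lefschetz number on a simply laced link homology. For instance, the Lefschetz
number of triality on the adjoint-colored $\mathfrak{so}_8$ homology is
Kuperberg's $G_2$ invariant. For the unknot this value was anticipated in
\cite[Example 1.9]{BER2}.

\subsection{Spiders and foams}

Work over $\C$. Call a finite-dimensional graded $T^\bl$-module \emph{invariant}
if it is supported on words of content $\sum\lambda_k$ that end in a red letter.
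These modules form an abelian category $\Inv^\bl$, which categorifies the space
of invariants in $V_\bl:=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$. Its
\emph{twisted Grothendieck group} $K_0^\tau$ is the complexified Grothendieck
group of $\tau$-equivariant objects, modulo the relations
$[M,\zeta\tau]=\zeta[M,\tau]$ for $\zeta^p=1$.

\begin{thm}\label{thm:spider}
For $(\g,\g_\tau)$ as in \eqref{eq:table}, there are isomorphisms
\[
\C(q)\otimes K_0^\tau(\Inv^\bl)\cong
\Hom_{U_q(\g_\tau)}\big(\C(q),\un V_\bl\big).
\]
Under them, Webster's functors for tensor product, for crossings, and for capping
off the last two strands induce the corresponding operations for $U_q(\g_\tau)$,
the last up to sign.
\end{thm}

These operations generate all operations of the spider. The cap functor can
produce unbounded complexes, whose classes are computed as Laurent series.

The conjecture of \cite{BER2} is phrased in terms of a graded monoidal bicategory
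$\mathbf{Foam}(\g)$, modeled on the type $A$ foams of \cite{QR}. Its first
assertion is that $\C(q)\otimes K_0(\mathbf{Foam}(\g))$ is the category
$\FRep(U_q(\g))$ of tensor products of fundamental representations. Suppose that,
as in type $A$, the morphism categories are Krull--Schmidt and $K_0$ is the split
Grothendieck group. Then the indecomposable $1$-morphisms give bases with
nonnegative structure constants. The next result shows that the assertion, so
understood, is false for every simply laced $\g$ outside type $A$.

\begin{thm}\label{thm:nofoam}
Let $\g$ be of type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$. The morphism spaces of
$\FRep(U_q(\g))$ have no bases in which the identity morphisms, and all
composites and tensor products of basis elements, have coefficients in
$\Z_{\ge0}[q^{\pm1}]$.
\end{thm}

\subsection{What is not proved}

We do not assemble the categories $\Inv^\bl$ into a monoidal bicategory, so
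Theorem \ref{thm:spider} contains no coherence statement. Webster's homology is
finite-dimensional for minuscule colors but not in general, and we claim no
finite-dimensional theory for $F_4$ or $G_2$. Finally, $\Ta^0$ does not preserve
quasi-isomorphisms, and we do not know whether Theorem \ref{thm:links}(a) leads
to an inequality between the ranks of the two homologies.

\subsection{Related work}

\subsubsection{Folding by traces}
The character formula behind folding is due to Jantzen \cite{Jan}, and
Hong--Shen \cite{HS} study its counterpart for tensor invariants. Twisted
Grothendieck groups come from \cite{Lus}. They were developed for KLR algebras by
McNamara \cite{McN} and for Soergel bimodules by Elias \cite{Eli}. The idea of
folding link homology is due to Bodish--Elias--Rose \cite{BER1}. Their involution
is defined on foams, and we have not compared it with ours. Aganagic
\cite[\S8.3.5]{Aga} discusses a different type $B$ theory that starts from the
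same unfolded data.

\subsubsection{The Brauer construction}
On permutation lattices, $\Ta^0$ is the Brauer construction of modular
representation theory \cite{Bro}. It is related to the Smith theory of
\cite{Tre}, and Tate cohomology is applied to bimodules in \cite{LT}. The closest
precursor of Theorem \ref{thm:main} known to us is one categorical level lower:
Shoji--Zhou \cite{SZ} identify the negative half of the folded quantum group,
modulo $p$, with the $\tau$-invariants of the unfolded one modulo orbit sums.

\subsubsection{Stratifications}
Proposition \ref{prop:layers} is a variant of the standard filtrations in
\cite[Chapter 5]{Web}, and is related to the exact sequences of Kang--Kashiwara
\cite{KK}. We prove it directly, by the familiar method of localizing the
polynomial representation, because we need it integrally and for bimodules.

\section{Preliminaries}

\subsection{Permutation lattices}

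A \emph{lattice} is a $\Z_p[\tau]$-module that is free of finite rank over
$\Z_p$. For graded modules, we apply this terminology one degree at a time. Let
$\Ta^1$ denote odd Tate cohomology.

\begin{lem}\label{lem:perm}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A lattice $M$ is a permutation lattice if and only if $\Ta^1(M)=0$.
\item If $M$ is a permutation lattice, the fixed basis vectors give an
$\F_p$-basis of $\Ta^0(M)$. Thus $\dim\Ta^0(M)=\tr(\tau\mid M)$, and $\Ta^0$
commutes with tensor products of permutation lattices.
\item Permutation lattices are closed under summands and extensions, and $\Ta^0$
is exact on short exact sequences of them.
\end{enumerate}
\end{lem}

\begin{proof}
By the Diederichsen--Reiner theorem \cite[\S34]{CR}, every lattice is a sum of
copies of $\Z_p$, $\Z_p[\tau]$ and $\Z_p[\zeta]$, where $\zeta$ is a primitive
$p$-th root of unity acting as $\tau$. Only the last has $\Ta^1\ne0$, which gives
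(a). Part (b) is immediate. Part (c) follows from (a) and the long exact sequence
of Tate cohomology.
\end{proof}

\subsection{Bases of diagrams}

Let $S_\beta=\prod_iS_{\beta_i}$. Every diagram can be written uniquely as
$\sum_{w\in S_\beta}wf_w$, where the $f_w$ are rational functions. A diagram is
\emph{reduced} if it has no dots and no two of its strands cross twice.

\begin{prop}\label{prop:basis}
In the setting of Definition \ref{def:alg}, let $\wt M$ be $R$, $\wt T$ or
$\wt B$, and let $\bs,\bt$ have content $\beta$. For each $w\in S_\beta$, choose a
reduced diagram $\psi_w$ from $\bs$ to $\bt$ that joins $(i,k)$ to $(i,w(k))$.
As $x^a$ runs over monomials, the elements $\psi_wx^a$ form a $\Bbbk$-basis of
$\wt M(\bs,\bt)$, as do the elements $x^a\psi_w$. Moreover,
\begin{equation}\label{eq:lead}
\psi_w=wc_w+\sum_{\ell(w')<\ell(w)}w'f_{w'}.
\end{equation}
Here $c_w$ is a product over the crossings of $\psi_w$, written in the variables
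of $\bs$. A crossing of $(i,k)$ with $(i,l)$, where $k<l$, contributes
$(x_{i,k}-x_{i,l})^{-1}$. Any other crossing contributes its polynomial from
Definition \ref{def:alg}.
\end{prop}

\begin{proof}
Our operators form the usual polynomial representation, so they satisfy the
defining relations of \cite{KL} and \cite[Chapter 4]{Web}. The additional
relations for $\wt B$ in \cite[Chapter 6]{Web} say that a black strand slides
past the red--red crossing. They hold because such a slide does not change the
direction in which the black strand crosses either red strand. Spanning follows
from the relations, as shown in those references. Expanding each divided
difference gives \eqref{eq:lead}, which implies linear independence.
\end{proof}

In particular, Definition \ref{def:alg} agrees with the definitions by generators
and relations, apart from our identification of some isomorphic idempotents. It
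therefore commutes with change of $\Bbbk$.

\subsection{Webster's tangle invariants}\label{ss:webster}

In this subsection the Cartan datum has finite type and $\Bbbk$ is a field.
Fractional powers of $q$ are adjoined as needed. We write $M(\bs)$ for the part of
a module $M$ at the word $\bs$, and $\dot M$ for the left module obtained from a
right module $M$ by turning diagrams upside down. Define vectors $v_\bs$ by
$v_\varnothing=1$, $v_{\bs i}=F_iv_\bs$ and
$v_{\bs\lambda}=v_\bs\otimes v_\lambda$, where $v_\lambda$ is a highest weight
vector. We use the following results.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \cite[Chapter 4]{Web} The algebra $T^\bl$ is finite-dimensional.
Sending the projective module $T(\bs,-)$ to $v_\bs$ identifies its Grothendieck
group with an integral form of $V_\bl$. There is a nondegenerate symmetric
bilinear form on $V_\bl$ with $(v_\bs,v_\bt)=\dim_qT(\bs,\bt)$. The class of a
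module $M$ is the vector with $([M],v_\bs)=\dim_qM(\bs)$.

\item\label{W2} \cite[Chapter 6]{Web} The functor $-\Lot B$ is a derived
equivalence, and $[B(\bs,-)]$ is the image of $v_\bs$ under the braiding.

\item\label{W3} \cite[Chapters 5 and 7]{Web} The classes of the simple invariant
modules form a basis of the invariants in $V_\bl$. There is an exact
standardization functor $\boxtimes$ with $[M\boxtimes N]=[M]\otimes[N]$. It is
defined by inducing along juxtaposition and killing diagrams in which a black
strand moves from the second block into the first.

\item\label{W4} \cite[Chapters 7 and 8]{Web} A colored ribbon tangle determines
a functor, up to isomorphism, which is a derived tensor product with a complex of
bimodules. It commutes with the categorical $\g$-action and induces the
Reshetikhin--Turaev map. Crossings of one sign, which we call \emph{positive}, are
given by $B$. Adding a cup on the right is $-\boxtimes L_\lambda$, where
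$L_\lambda$ is the simple invariant module for $(\lambda,\lambda^*)$. The bimodule
for a cap is the one for the cup, turned upside down. Cups, caps and ribbon twists
also carry shifts. Their $q$-parts are combinations of $(\lambda,\lambda)$ and
$(\lambda,2\rho)$ with coefficients independent of the Lie algebra.

\item\label{W5} \cite{Web2,Web3} In simply laced type and characteristic zero,
$T^\bl$ is graded Morita equivalent to a nonnegatively graded algebra that is
semisimple in degree zero.
\end{enumerate}

If $M$ and $N$ are invariant, a black strand cannot leave the first block of
$M\boxtimes N$ either, since $M$ vanishes on words ending in a black letter. Hence
\begin{equation}\label{eq:box}
(M\boxtimes N)(\bs\bs')=M(\bs)\otimes N(\bs'),
\end{equation}
where $\bs'$ begins at the first red letter of the second block.

The module $L_\lambda$ is supported on words $\lambda\bu\lambda^*$, where it is
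the simple $T^{(\lambda)}$-module of lowest weight. Explicitly, a reduced
expression for the longest element of the Weyl group gives the lowest weight
vector as $F_{i_r}^{(n_r)}\cdots F_{i_1}^{(n_1)}v_\lambda$. Let $e$ be the
corresponding product of nil-Hecke idempotents on the word
$\bs_0=\lambda i_1^{n_1}\cdots i_r^{n_r}$. Since this vector has norm $1$ and
spans its weight space, the projective module cut out by $e$ is simple. With the
usual grading shift for divided powers, we therefore have
\begin{equation}\label{eq:L}
L_\lambda(\lambda\bu\lambda^*)=e\,T^{(\lambda)}(\bs_0,\lambda\bu).
\end{equation}

Every link is the plat closure of a positive braid, because multiplying by the
full twist changes a plat closure only in its framing. Let $D$ be such a
presentation. By \ref{W4}, the link homology is, up to a shift, the homology of
\begin{equation}\label{eq:plat}
\Cups\Lot_T B\Lot_T\cdots\Lot_T B\Lot_T\Caps .
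\end{equation}
Here $\Cups$ is a $\boxtimes$-product of modules $L_\lambda$, and $\Caps$ is such
a product turned upside down. Both are simple by \eqref{eq:box}. We let $C(D)$ be
the complex obtained by computing each derived tensor product in \eqref{eq:plat}
with the bar resolution relative to the idempotents of words.

\section{Outline of the proof}

\subsection{Step 1: Fold the polynomial representation}
The Tate cohomology of $\Pol_\beta$ is a polynomial ring, on which cabled diagrams
act by the folded operators. The leading terms \eqref{eq:lead} are permuted by
$\tau$, and the fixed ones come from cables. This proves Theorem \ref{thm:main}
for $R$, $\wt T$ and $\wt B$ in \S\ref{s:cable}.

\subsection{Step 2: Pass to the quotients}
The quotients $T$ and $B$ have no such basis, and a quotient of a permutation
lattice need not be a permutation lattice. In \S\ref{s:quot} we study the kernel
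of the quotient map. It has a filtration whose layers involve the quotient for
fewer strands. Induction and a dimension count then show that the quotient has no
odd Tate cohomology.

\subsection{Step 3: Compute Lefschetz numbers}
By Step 2, the traces of $\tau$ on $T$, $B$ and $L_\lambda$ are the graded
dimensions of their folded versions. In \S\ref{s:lef} we show that these traces
determine the Lefschetz numbers of derived tensor products.

\medskip
Theorem \ref{thm:nofoam} is independent of these steps, and is proved in
\S\ref{s:nofoam}.

\section{Cabling}\label{s:cable}

\begin{lem}\label{lem:words}
Cabling is a bijection from words for $\un I$ to $\tau$-fixed words for $I$.
\end{lem}

\begin{proof}
If a $\tau$-fixed word can be written to begin with the black letter $i$, then it
can be written to begin with any letter in the orbit of $i$. These letters
commute with each other, so the word can be written to begin with the whole orbit.
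Removing this orbit, or an initial red letter, leaves a $\tau$-fixed word.
Surjectivity follows by induction.

A word is determined by the relative order of its pairs of non-commuting letters.
Two orbits commute exactly when all of their members do, which gives injectivity.
\end{proof}

From now on we use the same symbol for a folded word and its cable. Let $\beta$
be $\tau$-fixed. The monomials in $\Pol_\beta$ are permuted by $\tau$, so
\[
\Ta^0(\Pol_\beta)=\F_p[X_{\bi,k}]=\un\Pol_\beta,\qquad
X_{\bi,k}:=\prod_{i\in\bi}x_{i,k}.
\]
For $\tau$-fixed words $\bs,\bt$, the group $\Ta^0(\wt M(\bs,\bt))$ acts on this
ring.

\begin{lem}\label{lem:act}
The cable of a diagram is $\tau$-invariant and has the same degree as the diagram.
It acts on $\Ta^0(\Pol_\beta)$ as the diagram acts on $\un\Pol_\beta$.
\end{lem}

\begin{proof}
It is enough to treat the generators. Invariance and the equality of degrees are
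clear from Definition \ref{def:alg}, since strands with distinct labels from one
orbit cross by the identity. The action is also clear for dots and for crossings
that involve a red strand.

Suppose that $\tau$ cyclically permutes variables $u_1,\dots,u_p$ and
$v_1,\dots,v_p$, with products $U$ and $V$, and that it fixes a variable $y$. For
$g\in\Z_p[u,v]$, the following identities hold in Tate cohomology:
\begin{equation}\label{eq:norm}
\prod_{a=1}^pg(u_a,v_a)=g(U,V),\qquad \prod_{a=1}^pg(u_a,y)=g(U,y^p).
\end{equation}
Indeed, expand each product by choosing a monomial of $g$ in every factor. The
nonconstant choices form free orbits, so they contribute zero. The constant
choices give the right side, since $c^p\equiv c\pmod p$.

The cable of a crossing with labels $\bi\ne\bj$ multiplies by
$\prod_{i\in\bi,j\in\bj}P_{ij}(x_{i,k},x_{j,l})$. By \eqref{eq:norm}, each orbit
of pairs $(i,j)$ contributes the factor \eqref{eq:P}.

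The cable of a crossing with labels $\bi,\bi$ is the product
$\prod_{i\in\bi}\partial_i$ of divided differences. If $|\bi|=1$ there is nothing
to check. If $|\bi|=p$, it sends $\prod_ig(x_{i,k},x_{i,k+1})$ to
$\prod_i(\partial g)(x_{i,k},x_{i,k+1})$, and it is linear in the other variables.
By \eqref{eq:norm} it acts as the divided difference in $X_{\bi,k}$ and
$X_{\bi,k+1}$.
\end{proof}

\begin{prop}\label{prop:tilde}
Let $\wt M$ be $R$, $\wt T$ or $\wt B$, and let $\bs,\bt$ be $\tau$-fixed. Then
$\wt M(\bs,\bt)$ is a permutation lattice, and cabling induces an isomorphism
$\un{\wt M}(\bs,\bt)\cong\Ta^0(\wt M(\bs,\bt))$.
\end{prop}

\begin{proof}
Filter $\wt M(\bs,\bt)$ by the maximal length of a permutation $w$ with
$f_w\ne0$. This filtration is $\tau$-stable. By Proposition \ref{prop:basis}, the
associated graded module has the basis $wc_wx^a$. The description of $c_w$ shows
that $\tau(c_w)=c_{\tau(w)}$, so this basis is permuted by $\tau$. Lemma
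\ref{lem:perm}(c) now shows that $\wt M(\bs,\bt)$ is a permutation lattice.

A basis vector $wc_wx^a$ is fixed exactly when $w$ acts in the same way on all
labels of an orbit and $x^a$ is a monomial in the $X_{\bi,k}$. These vectors are
the leading terms of the cables of a basis of $\un{\wt M}(\bs,\bt)$ as in
Proposition \ref{prop:basis}. The cables are invariant, so by Lemma
\ref{lem:perm}(b,c) their classes form a basis of $\Ta^0(\wt M(\bs,\bt))$.

By Lemma \ref{lem:act}, the action on $\un\Pol_\beta$ sends this basis to a basis
of $\un{\wt M}(\bs,\bt)$. It is therefore an isomorphism onto
$\un{\wt M}(\bs,\bt)$, and the same lemma shows that its inverse is cabling.
\end{proof}

\section{Passing to the quotients}\label{s:quot}

\subsection{A filtration}

We return to the general setting of Definition \ref{def:alg}, with $\ell\ge1$.
Let $\wt M$ be $\wt T$ or $\wt B$, with quotient $M$. Let
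$J_m\subset\wt M(\bs,\bt)$ be the span of the diagrams that pass through a word
beginning with at least $m$ black letters. Thus $M(\bs,\bt)=J_0/J_1$.

For a set $S$ of black letters of $\bs$, let $\bs_S$ be the corresponding subword
and let $\bs\setminus S$ be the complementary subword. Let $D_S$ be the reduced
diagram from $\bs$ to $\bs_S(\bs\setminus S)$ that pulls the letters of $S$ to the
far left, preserving their order. Let $D^S$ be the reduced diagram in the opposite
direction. Define
\[
\Phi_m\colon\bigoplus_{|S|=|S'|=m}
R(\bs_S,\bt_{S'})\otimes M(\bs\setminus S,\bt\setminus S')
\longrightarrow J_m/J_{m+1},\qquad
f\otimes g\mapsto D^{S'}\circ(f\otimes g)\circ D_S .
\]
Here $S$ lies in $\bs$ and $S'$ lies in $\bt$, they have the same content, and
$f\otimes g$ is the juxtaposition. Each summand is shifted by the degree of
$D^{S'}$ and $D_S$. The map is well defined, since $g\in J_1$ implies
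$f\otimes g\in J_{m+1}$.

\begin{prop}\label{prop:layers}
The map $\Phi_m$ is surjective. If $\Bbbk$ is a field, it is an isomorphism.
\end{prop}

\begin{proof}
Cut a diagram in $J_m$ at a word that begins with $m$ black letters. In
Proposition \ref{prop:basis}, we may choose the basis for the first half to
consist of elements $(f\otimes g)\circ D_S$, and the basis for the second half to
consist of elements $D^{S'}\circ(f'\otimes g')$. This proves surjectivity.

For injectivity we construct maps in the other direction. Fix a content $\gamma$
with $m$ letters, and let $U_0=\{(i,k):k\le\gamma_i\}$. For a set $U$ of black
letters of content $\gamma$, let $w_U$ be the permutation underlying $D_U$. It is
the unique shortest element of $S_\beta$ that takes $U$ to $U_0$. Given
$f=\sum wf_w\in\wt M(\bs,\bt)$, and sets $U$ in $\bs$ and $U'$ in $\bt$ of content
$\gamma$, put
\[
\pi_{U,U'}(f):=w_{U'}\Big(\sum_{w(U)=U'}wf_w\Big)w_U^{-1}.
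\]
These maps multiply like matrix entries:
\begin{equation}\label{eq:mult}
\pi_{U,U''}(f'\circ f)=\sum_{U'}\pi_{U',U''}(f')\circ\pi_{U,U'}(f).
\end{equation}

Set $Q_{ii}(u,v):=u-v$ for the duration of this proof, and let
\[
\Delta:=\prod_{(i,k)\in U_0}\Big(x_{i,k}
\prod_{(j,l)\notin U_0}Q_{ij}(x_{i,k},x_{j,l})\Big).
\]
This polynomial is invariant under $S_\gamma\times S_{\beta-\gamma}$, so it
commutes with juxtaposed diagrams. We claim that
\begin{equation}\label{eq:local}
\pi_{U,U'}(f)\in\big(R(\bs_U,\bt_{U'})\otimes
\wt M(\bs\setminus U,\bt\setminus U')\big)[\Delta^{-1}].
\end{equation}
By \eqref{eq:mult}, it suffices to check this when $f$ is a generator. A dot goes
to a dot. A crossing of two letters in $U$ goes to a crossing in the first factor,
and a crossing of two letters outside $U$ goes to a crossing in the second. Now
suppose that exactly one of the two letters lies in $U$. Then each nonzero entry
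$\pi_{U,U'}(f)$ leaves both subwords unchanged, and multiplies by a divisor of a
power of $\Delta$ or by the inverse of one. This proves \eqref{eq:local}.

Let $\bar\pi_{U,U'}(f)$ be the image of \eqref{eq:local} in
$(R\otimes M)[\Delta^{-1}]$. A term of \eqref{eq:mult} vanishes there if the
middle word, with $U'$ removed, begins with a black letter. This has two
consequences. First, $\bar\pi_{U,U'}$ kills $J_{m+1}$. Second,
$\bar\pi_{U,U'}\Phi_m$ kills the summand $(S,S')$ unless $S$ has content $\gamma$,
and in that case
\[
\bar\pi_{U,U'}\Phi_m(f\otimes g)=
\bar\pi_{U_0,U'}(D^{S'})\circ(f\otimes g)\circ\bar\pi_{U,U_0}(D_S).
\]

By \eqref{eq:lead} and the minimality of $w_U$, the entry $\pi_{U,U_0}(D_S)$ is
zero unless $U=S$ or $\ell(w_U)<\ell(w_S)$. If $U=S$, it is multiplication by a
unit of $\Pol_\beta[\Delta^{-1}]$. The same holds for $D^{S'}$. Hence, as
$\gamma$, $U$ and $U'$ vary, the maps $\bar\pi_{U,U'}\Phi_m$ form a triangular
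matrix. Up to units, its diagonal entries are the localization maps
$R\otimes M\to(R\otimes M)[\Delta^{-1}]$.

It remains to see that $\Delta$ is not a zero divisor on $R\otimes M$. Given a
nonzero element, consider its component of lowest degree in $M$. There $\Delta$
acts through its value at $x_{j,l}=0$ for $(j,l)\notin U_0$, which is a monomial up
to sign. Since $R$ is free over $\Pol_\gamma$, the result is nonzero.
\end{proof}

\begin{cor}\label{cor:free}
For the quiver $\Gamma$ and $\Bbbk=\Z_p$, the module $M(\bs,\bt)$ is free and each
$\Phi_m$ is an isomorphism.
\end{cor}

\begin{proof}
Over a field, Proposition \ref{prop:layers} expresses $\dim_qM(\bs,\bt)$ through
the graded dimensions of $\wt M$, of $R$, and of $M$ for shorter words. By
induction it is the same over $\F_p$ and over $\Q_p$, so $M(\bs,\bt)$ is free. Thus
$\Phi_m$ is a surjection from a free module that becomes injective over $\Q_p$.
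\end{proof}

\subsection{Vanishing of odd Tate cohomology}

\begin{prop}\label{prop:quot}
Let $M$ be $T$ or $B$, and let $\bs,\bt$ be $\tau$-fixed. Then $M(\bs,\bt)$ is a
permutation lattice, and cabling induces an isomorphism
$\un M(\bs,\bt)\cong\Ta^0(M(\bs,\bt))$.
\end{prop}

\begin{proof}
We use induction on the number of black letters. A crossing of labels with
$i\cdot j=0$ is the identity operator and slides past any strand. So $D_S$ and
$D^S$ do not depend on how the word is written, and $\tau$ sends them to
$D_{\tau S}$ and $D^{\tau S}$. Hence the isomorphism $\Phi_m$ of Corollary
\ref{cor:free} is $\tau$-equivariant.

Let $m\ge1$. The summands for which $(S,S')$ is not $\tau$-fixed are permuted
freely, so they form a free $\Z_p[\tau]$-module. The fixed pairs $(S,S')$
correspond to pairs of sets of letters in the folded words. For these,
Proposition \ref{prop:tilde} and the inductive hypothesis show that the summand is
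a permutation lattice, with Tate cohomology
\[
\un R(\bs_S,\bt_{S'})\otimes\un M(\bs\setminus S,\bt\setminus S').
\]
By Lemma \ref{lem:perm}(c), $J_1$ is a permutation lattice, and
$\dim_q\Ta^0(J_1)$ is the sum of the shifted graded dimensions of these spaces.
Proposition \ref{prop:layers}, applied to the folded datum, identifies this sum:
\begin{equation}\label{eq:dim}
\dim_q\Ta^0(J_1)=\dim_q\un J_1 .
\end{equation}

Since $\Ta^1(\wt M)=\Ta^1(J_1)=0$, the long exact sequence reduces to
\[
0\to\Ta^1(M)\to\Ta^0(J_1)\xrightarrow{\ \iota\ }\Ta^0(\wt M)=\un{\wt M}
\to\Ta^0(M)\to0 .
\]
The cable of a diagram in $\un J_1$ is an invariant element of $J_1$, so the image
of $\iota$ contains $\un J_1$. By \eqref{eq:dim}, $\iota$ is injective with image
exactly $\un J_1$. Therefore $\Ta^1(M)=0$ and $\Ta^0(M)=\un M$. Finally, $M$ is a
permutation lattice by Corollary \ref{cor:free} and Lemma \ref{lem:perm}(a).
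\end{proof}

\section{Lefschetz numbers}\label{s:lef}

In this section $(\g,\g_\tau)$ is one of the pairs \eqref{eq:table}.

\begin{lem}\label{lem:cup}
For $\tau$-fixed $\lambda$, the module $L_\lambda$ has an equivariant
$\Z_p$-form that is a permutation lattice, and
$\Ta^0(L_\lambda)\cong\un L_\lambda$. The same holds for $\Cups$ and $\Caps$.
\end{lem}

\begin{proof}
Take a reduced expression for the longest element of the Weyl group of
$\g_\tau$. Replacing each $s_\bi$ by $\prod_{i\in\bi}s_i$ gives a reduced
expression for the longest element for $\g$, and the exponents $n_k$ are constant
on orbits. For these choices, the idempotent $e$ in \eqref{eq:L} is the cable of
$\un e$, and the grading shifts agree. The right side of \eqref{eq:L} over $\Z_p$
is then a $\tau$-stable summand of $T^{(\lambda)}(\bs_0,-)$, so Proposition
\ref{prop:quot} applies. The last statement follows from \eqref{eq:box} and Lemma
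\ref{lem:perm}(b).
\end{proof}

Fix an embedding $\Z_p\subset\C$, and extend scalars to $\C$ for all objects
attached to $\g$. Call a bounded above complex \emph{tame} if its homology is
bounded below in $q$-degree and is finite-dimensional in each $q$-degree. A tame
equivariant complex $C$ has a Lefschetz number
\[
\Lef(C):=\sum_{a,b}(-1)^aq^b\tr\big(\tau\mid H^{a,b}(C)\big)\in\C(\!(q)\!).
\]
By \ref{W5}, the minimal projective resolution of a tame complex of $T$-modules is
itself bounded below in $q$-degree and finite-dimensional in each $q$-degree. It
is equivariant if the complex is. In particular, all of Webster's functors
preserve tameness.

\begin{prop}\label{prop:lef}
Let $M$ be a tame equivariant complex of right $T^\bl$-modules, of $\tau$-fixed
content. There is a unique vector $[M]^\tau\in\C(\!(q)\!)\otimes\un V_\bl$ such that
\[
([M]^\tau,\un v_\bs)=\Lef M(\bs)
\]
for all folded words $\bs$. If $[M]^\tau=\sum c_\bs\un v_\bs$, then for every
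finite-dimensional equivariant left module $N$,
\begin{equation}\label{eq:lef}
\Lef(M\Lot_TN)=\sum c_\bs\Lef N(\bs).
\end{equation}
\end{prop}

\begin{proof}
Let $\mu$ be the weight determined by the content. Let $P_1,\dots,P_r$ be the
$\tau$-fixed indecomposable projectives of this weight, up to shift, and choose an
equivariant structure on each. By \ref{W1}, the indecomposable projectives give a
basis of the weight space $V_\bl[\mu]$ at $q=1$. The usual action of $\tau$ on
this space sends $v_\bs$ to $v_{\tau\bs}$, so it permutes this basis. Jantzen's
formula \cite{Jan} states that $\tr(\tau\mid V_\lambda[\nu])=\dim\un V_\lambda[\nu]$
for $\tau$-fixed $\lambda$ and $\nu$. Applying it to each tensor factor gives
\[
r=\tr\big(\tau\mid V_\bl[\mu]\big)=\dim\un V_\bl[\mu].
\]

Write $\varphi_M$ for the function $N\mapsto\Lef(M\Lot_TN)$, and let $\mathcal S$
be the $\C(\!(q)\!)$-span of $\varphi_{P_1},\dots,\varphi_{P_r}$. An indecomposable
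equivariant projective is either a shift of some $P_b$ twisted by a character, or a
sum of $p$ modules that are permuted freely. In the second case its function is
zero. Taking a minimal resolution, we see that $\varphi_M\in\mathcal S$.

In particular, $\mathcal S$ contains the function
$\varphi_\bs\colon N\mapsto\Lef N(\bs)$ for each folded word $\bs$. By Proposition
\ref{prop:quot} and Lemma \ref{lem:perm}(b),
\[
\varphi_\bs\big(T(-,\bt)\big)=\dim_q\un T(\bs,\bt)=(\un v_\bs,\un v_\bt).
\]
By \ref{W1} for $\g_\tau$, this matrix has rank $r$. So the $\varphi_\bs$ span
$\mathcal S$, and an element of $\mathcal S$ is determined by its values on the
modules $T(-,\bt)$. Since $\varphi_M(T(-,\bt))=\Lef M(\bt)$, both assertions
follow.
\end{proof}

\begin{cor}\label{cor:lef}
Let $M$ be as in Proposition \ref{prop:lef}.
\begin{enumerate}[label=(\alph*)]
\item $[M\Lot B]^\tau$ is the image of $[M]^\tau$ under the braiding for
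$U_q(\g_\tau)$.
\item $\Lef(M\Lot\dot N)=([M]^\tau,[N]^\tau)$ for every finite-dimensional
equivariant right module $N$.
\item $[L_\lambda]^\tau=[\un L_\lambda]$ and $[\Cups]^\tau=[\un\Cups]$.
\item As $N$ runs over the $\tau$-fixed simple modules, up to shift, the vectors
$[N]^\tau$ are linearly independent.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $N=B(-,\bt)$ in \eqref{eq:lef}. Proposition \ref{prop:quot} gives
$\Lef B(\bs,\bt)=\dim_q\un B(\bs,\bt)$, and we conclude by \ref{W2} for $\g_\tau$.
Part (b) restates \eqref{eq:lef}, and (c) follows from Lemma \ref{lem:cup}. By (b),
the vectors in (d) are dual to the $[P_b]^\tau$, up to nonzero scalars.
\end{proof}

\section{An obstruction to foams}\label{s:nofoam}

\begin{proof}[Proof of Theorem \ref{thm:nofoam}]
Suppose that such bases exist. Call a morphism \emph{effective} if its
coefficients lie in $\Z_{\ge0}[q^{\pm1}]$. Call a scalar \emph{positive} if it is
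a quotient of two nonzero elements of $\Z_{\ge0}[q^{\pm1}]$. If $\End(X)$ is
one-dimensional, its basis element is $q^k\id$ for some $k$. Indeed, if $\id=cb$
and $b^2=c'b$, then $cc'=1$.

Let $A=V_\omega$ be the vector representation in type $D_n$, and the smallest
fundamental representation in type $E$. Then $A\otimes A$ is multiplicity free:
\begin{align*}
D_n&:\ V_{2\omega}\oplus\g\oplus\mathbf 1, &
E_6&:\ V_{2\omega}\oplus351\oplus27^*,\\
E_7&:\ V_{2\omega}\oplus1539\oplus133\oplus\mathbf 1, &
E_8&:\ V_{2\omega}\oplus30380\oplus3875\oplus248\oplus\mathbf 1 .
\end{align*}
Write $W_0=V_{2\omega}$ and $W_1,W_2,\dots$ for the other summands, and let $e_k$
be the projector onto $W_k$. For $k\ge1$, the module $W_k$ is fundamental or
trivial. So there are basis elements $Y_k\colon W_k\to A\otimes A$ and
$Y_k'\colon A\otimes A\to W_k$, and $Y_kY_k'=c_ke_k$ with $c_k$ positive.

The dual of $A$ is also fundamental. Closing up both strands with effective cups
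and caps gives a functional $t$ on $\End(A\otimes A)$ that takes effective
morphisms to $\Z_{\ge0}[q^{\pm1}]$. It is a nonzero multiple of the quantum trace,
so $t(e_k)$ is positive for all $k\ge0$.

The adjoint representation $\g$ is fundamental, and the spaces
$\Hom(A,A\otimes\g)$ and $\Hom(\g\otimes A,A)$ are one-dimensional. Their basis
elements combine to a nonzero effective morphism
\[
H\colon A\otimes A\to A\otimes\g\otimes A\to A\otimes A,\qquad H=\sum h_ke_k .
\]
We have $t(H)=0$, because $\Hom(\g,\mathbf 1)=0$. For $k\ge1$, the identity
$HY_k=h_kY_k$ shows that $h_k$ is positive or zero.

At least two of these $h_k$ are nonzero. To see this, rescale $H$ so that it
specializes at $q=1$ to the split Casimir operator. Its eigenvalue on $W$ is
$\frac12c(W)-c(A)$, where $c$ denotes the Casimir eigenvalue. This is nonzero for
$W=\mathbf 1$ and for $W=A^*$. In types $D_n$, $E_6$ and $E_7$ it is also nonzero
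for $W_1=V_{2\omega-\alpha}$, where $\alpha$ is the simple root dual to $\omega$:
its value there is $(\omega,\omega)-2$. It now follows from $t(H)=0$ that $-h_0$
is positive.

All coefficients in the identity
\[
H+(-h_0)\id=\sum_{k\ge1}\frac{h_k-h_0}{c_k}\,Y_kY_k'
\]
are positive. Hence every basis element $b$ that occurs in $\id_{A\otimes A}$ also
occurs in some $Y_kY_k'$. A sum of effective morphisms vanishes only if each term
does, so $Y_kY_k'Y_l=0$ forces $bY_l=0$ for $l\ne k$. Thus $b$ lies in the span of
$e_0$ and $e_k$. In the same way, $t(H\circ\id)=0$ forces $t(Hb)=0$.

Now let $k\ge1$ satisfy $h_k\ne0$, and choose $b_k$ occurring in the identity with
$b_kY_k\ne0$. Then $b_k=y_ke_0+z_ke_k$ with $z_k$ positive. The equation
\[
0=t(Hb_k)=y_kh_0\,t(e_0)+z_kh_k\,t(e_k)
\]
shows that $y_k$ is positive. For two such indices $k\ne l$, the morphism
$Hb_kb_l$ is effective. But $t(Hb_kb_l)=y_ky_lh_0\,t(e_0)$ is the negative of a
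positive scalar, which is a contradiction.
\end{proof}

\section{Putting it all together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $M(\bs,\bt)$ is free over $\Z_p$, by Proposition \ref{prop:basis} and
Corollary \ref{cor:free}. The pairs $(\bs,\bt)$ that are not $\tau$-fixed are
permuted freely, so they contribute free $\Z_p[\tau]$-modules, which have no Tate
cohomology. By Lemma \ref{lem:words}, the fixed pairs are the pairs of folded
words. These are treated in Propositions \ref{prop:tilde} and \ref{prop:quot}.
Finally, cabling commutes with composition and juxtaposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Each term of $C(D)$ is a direct sum indexed by sequences of words. The summands are
tensor products over $\Z_p$ of spaces $\Cups(\bs)$, $T(\bs,\bt)$, $B(\bs,\bt)$ and
$\Caps(\bt)$. Sequences that are not $\tau$-fixed contribute free
$\Z_p[\tau]$-modules. By Theorem \ref{thm:main} and Lemmas \ref{lem:cup} and
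\ref{lem:perm}(b), a fixed sequence contributes a permutation lattice whose Tate
cohomology is the corresponding summand of $\un C(D)$. The differentials are given
by composition, so they agree. This proves (a).

For (b), note that $\tau$ acts on \eqref{eq:plat}. By Corollary \ref{cor:lef}, its
Lefschetz number is obtained by applying the folded braidings to $[\un\Cups]$ and
pairing with the class of the folded caps. The $q$-shifts in \ref{W4} agree for
$\g$ and $\g_\tau$, because the form for $\g_\tau$ is the restriction of the form
for $\g$, and $\rho$ is the same weight for both. The homological shifts affect
only the sign. By \ref{W4} for $\g_\tau$, the Lefschetz number is therefore
$\pm J_{\g_\tau}(\mathcal L)$.

It remains to prove that the action is an invariant. The inverse of $B$ is also
equivariant, so $\tau$ acts on $\Cups\cdot\sigma\Lot\Caps$ for every braid
$\sigma$. We use the following observation. Suppose that $M$ and $M'$ are
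equivariant complexes which are isomorphic in the derived category, and that
$\End(M)=\C$ in degree zero. Then $\Hom(M,M')$ is a one-dimensional representation
of $\tau$, so the isomorphism is equivariant up to a character. This applies to the
image of $\Cups$ or $\Caps$ under any braid, since these modules are simple and
braids act by equivalences.

By Birman's theorem \cite{Bir}, any two plat presentations of $\mathcal L$ are
related by moves of two kinds. The first multiplies $\sigma$, on one side, by a
braid that fixes the adjacent cups or caps up to isotopy. By \ref{W4} and the
observation, this preserves the action up to a character.

The second move adds a cup and a cap on the right, together with one crossing next
to the caps. Let $K$ be the bimodule for $-\boxtimes L_\lambda$, which is
equivariant because $L_\lambda$ is. Let $\Cups'$ and $\Caps'$ be the new cups and
caps, and let $B$ be the new crossing. By \ref{W4}, up to shifts,
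\[
\Cups'\cdot\sigma\cong(\Cups\cdot\sigma)\Lot K
\qquad\text{and}\qquad K\Lot B\Lot\Caps'\cong\Caps .
\]
Both isomorphisms are equivariant up to a character. Hence so is the resulting
isomorphism of link homologies.

The action is thus well defined up to multiplication by a $p$-th root of unity.
We have $J_{\g_\tau}(\mathcal L)\ne0$, since its value at $q=1$ is a product of
dimensions, up to sign. We may therefore remove the ambiguity by requiring the
Lefschetz number to be $J_{\g_\tau}(\mathcal L)$ if $p=2$, and
$\pm J_{\g_\tau}(\mathcal L)$ if $p=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spider}]
The map is $M\mapsto[M]^\tau$. By \ref{W1} and \ref{W3}, the invariants in
$\un V_\bl$ are orthogonal to $\sum_\bi F_\bi\un V_\bl$. These two subspaces are
complementary in weight zero. Hence the invariants are exactly the vectors of
weight zero orthogonal to every $\un v_{\bs\bi}$, and the form is nondegenerate on
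them. In particular, $[M]^\tau$ is invariant whenever $M$ is.

The space $\C(q)\otimes K_0^\tau(\Inv^\bl)$ has a basis indexed by the
$\tau$-fixed simple invariant modules, so the map is injective by Corollary
\ref{cor:lef}(d). By \ref{W3}, the number of these modules is the trace of $\tau$
on the invariants in $V_\bl$ at $q=1$. Applying Jantzen's formula both to the
tensor factors of $V_\bl$ and to its isotypic components gives
\[
\operatorname{ch}\un V_\bl=\sum_{\tau\nu=\nu}
\tr\big(\tau\mid\Hom_\g(V_\nu,V_\bl)\big)\operatorname{ch}\un V_\nu ,
\]
as in \cite{HS}. The term $\nu=0$ shows that this trace is the dimension of the
space of invariants in $\un V_\bl$. So the map is an isomorphism.

Compatibility with crossings is Corollary \ref{cor:lef}(a). By \eqref{eq:box}, the
numbers $\Lef(M\boxtimes N)(\bs)$ are obtained from those of $M$ and $N$ by the
same product rule as the graded dimensions of invariant $\un T$-modules. The
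classes of the latter span the invariants, so \ref{W3} gives
$[M\boxtimes N]^\tau=[M]^\tau\otimes[N]^\tau$.

Finally, let $M'$ be the image of an equivariant invariant module $M$ under the cap
functor, ignoring its shift. Its homology is invariant by \ref{W4}. The cap
bimodule is $K$ turned upside down, so Corollary \ref{cor:lef}(b,c) gives
\[
([M']^\tau,[N]^\tau)=\big([M]^\tau,[N\boxtimes L_\lambda]^\tau\big)
=\big([M]^\tau,[N]^\tau\otimes[\un L_\lambda]\big)
\]
for every equivariant invariant module $N$. The map induced by the cap functor for
$\g_\tau$ satisfies the same identity. This identity determines $[M']^\tau$,
because the form is nondegenerate on invariants. As before, restoring the shifts
introduces at most a sign.
\end{proof}

\end{document}
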